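\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\widetilde{\cC}}
\newcommand{\MU}{\widetilde{\mu}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\Hn}{\widetilde{h}_n}
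\newcommand{\pE}{\mathsf{E}}
\newcommand{\PE}{\widetilde{\mathsf{E}}}
\newcommand{\normal}{\mathsf{N}}

\title{A short proof of the characterization of\\
asymptotically optimal linear prediction\\
of random fields on compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirchner and Bolin characterized the misspecified means and covariances
under which kriging of a random field on a compact metric space is uniformly
asymptotically optimal. Their theorem relates each of four limit assertions
to three conditions of Feldman--H\'ajek type. We give a short, self-contained
proof. The bias is absorbed into a quadratic form, and one inequality for this
form, obtained from the orthogonality of the diagonals of a rhombus, leads to
all three conditions. The proof also shows that, for two of the four
assertions, the theorem depends on the tacit premise that prediction under the
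misspecified model is well defined. A rank-one example demonstrates that this
premise cannot simply be omitted.
\end{abstract}

%====================================================================
\section{Introduction}\label{section:intro}
%====================================================================

Kriging predicts a linear functional of a random field $\{Z(x):x\in\cX\}$ by
the affine function of the data that has the least mean squared error. This
predictor depends on the mean and the covariance of $Z$, which in practice are
supplied by a working model. One would like to know how much accuracy is lost
if that model is wrong, and whether the error it reports can be trusted.

For a fixed set of observations, Cleveland~\cite{cleveland} bounded the loss
in terms of the extreme ratios of presumed to true variances.
Stein~\cite{stein88,stein90} proved that the loss vanishes as the observations
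become dense, uniformly in the predicted functional, if the two models define
equivalent Gaussian measures; see also \cite[Chapter~4]{stein99}. The exact
conditions were found by Kirchner and Bolin \cite[Theorem~3.8]{KB}:
(I)~the two Cameron--Martin spaces agree, (II)~they contain the difference of
the means, and (III)~the relative covariance operator is a positive multiple
of the identity plus a compact operator. This theorem has since been applied
to Whittle--Mat\'ern fields on Euclidean domains \cite{BK} and on metric
graphs \cite{BSW}. A recent comparison of kriging errors under assumptions on
spectral densities can be found in~\cite{BA}.

The only proof of the characterization known to us is the original one. It
establishes the necessity of I, II and III by separate constructions, and it
rests on twelve auxiliary lemmas and propositions together with Cleveland's
extremal argument. Our purpose is to give a much shorter proof. We work with
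the presumed second moment, that is, variance plus squared bias, as a single
quadratic form. A two-vector inequality, which requires no boundedness of this
form, shows that it is nearly proportional to the true variance on subspaces
of finite codimension. Conditions II and III follow together, and I then
follows from the Fredholm alternative.

Several ingredients are borrowed. From \cite{KB} we take the test spaces,
spanned by an initial segment of a basis and one free direction, and the
monotone bounds for a Rayleigh quotient on the tails of that basis
\cite[Lemma~B.2]{KB}. The two-vector inequality is a variant of the argument
of \cite{cleveland}. The pair $\xi\pm\eta$ on which it is tested is familiar
from Wielandt's inequality \cite[Section~7.4]{HJ} and from the study of maps
that nearly preserve orthogonality \cite{chmielinski}. The passage from error
ratios to efficiencies in the sufficiency proof is Stein's, and is also used
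in~\cite{KB}.

One point in the statement needs care. The theorem of \cite{KB} refers to the
misspecified predictor of every square-integrable linear functional, without
specifying its meaning when I or II fails. If the existence and uniqueness of
these predictors is part of the assertions, the theorem is true, and it is
Corollary~\ref{cor:KB} below. If not, two of its four necessity statements are
false (Example~\ref{ex:rank-one}). Theorem~\ref{thm:main} covers both
readings.

Section~\ref{section:setting} fixes the setting. The results are formulated in
Section~\ref{section:results}, their proofs occupy
Section~\ref{section:proofs}, and Section~\ref{section:discussion} contains
some closing comments.

%====================================================================
\section{Setting and problem formulation}\label{section:setting}
%====================================================================

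The setting is that of \cite{KB}. Let $\cX$ be an infinite, connected, compact
metric space with a strictly positive, finite Borel measure $\nu_\cX$. The
space $L_2:=L_2(\cX,\nu_\cX)$ is separable and infinite-dimensional, and we
write $(\cdot,\cdot)$ and $\|\cdot\|$ for its inner product and norm. The true
model $\mu=\normal(m,\cC)$ and the working model $\MU=\normal(\mt,\CC)$ are
Gaussian measures on $L_2$, with expectations $\pE$ and $\PE$. As in
\cite{KB}, the operators $\cC,\CC$ are injective and have continuous, strictly
positive definite kernels.

\subsection{Kriging under the true model}

Let $Z$ be a random field on $(\Omega,\mathbb{P})$ with law $\mu$, and put
$Z^0:=Z-m$. Denote by $\cH^0$ the closed span of $\{Z^0(x):x\in\cX\}$ in
$L_2(\Omega,\mathbb{P})$, and let $\cH:=\bbR\oplus\cH^0$. A set of $n$
observations is described by an $n$-dimensional subspace $V_n\subset\cH^0$.
The best linear predictor $h_n$ of $h\in\cH$ is the orthogonal projection of
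$h$ onto $\cH_n:=\bbR\oplus V_n$, and its error is nonzero precisely for
$h\in\cH_{-n}:=\cH\setminus\cH_n$. The sequence $\{V_n\}_{n\in\bbN}$, which
need not be nested, is \emph{admissible} if $h_n\to h$ for every $h\in\cH$.

\subsection{Kriging under the working model}

Elements of $\cH$ are defined only $\mu$-almost surely, and $\MU$ may be
singular to $\mu$. We therefore start from variables that make sense in both
models,
\[
  \cD:=\{z_v:v\in L_2\},\qquad z_v:=(Z-m,v).
\]
They form a dense subspace of $\cH^0$. Indeed, for
$g\in L_2(\Omega,\mathbb{P})$ Fubini's theorem gives $\pE[gz_v]=(\phi,v)$ with
the continuous function $\phi(x)=\pE[gZ^0(x)]$. So $g$ is orthogonal to all
$z_v$ if and only if it is orthogonal to all $Z^0(x)$.

On $\cD$, the true covariance, the presumed covariance and the presumed mean
are
\begin{equation}\label{eq:forms}
  p(z_v,z_w):=(\cC v,w),\qquad
  q(z_v,z_w):=(\CC v,w),\qquad
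  \ell(z_v):=(\mt-m,v).
\end{equation}
Both $p$ and $q$ are inner products. For a bilinear form $b$ we write
$b(g):=b(g,g)$, and $\ell^2$ stands for the form
$(g,g')\mapsto\ell(g)\ell(g')$. The presumed second moment is the inner
product
\[
  Q:=q+\ell^2 .
\]
If $q$ and $\ell$ are $p$-bounded, we extend them to $\cH^0$ by continuity.
The predictor $\Hn$ is the minimizer of $\PE[(g-h)^2]$ over $g\in\cH_n$.

We say that prediction under $\MU$ is \emph{well defined} if $q$ and $\ell$
extend in this way and $\Hn$ is unique for all $h\in\cH$, all admissible
sequences and all $n$. A weaker requirement is that the two models be
\emph{concordant}: whenever $\{g_k\}\subset\cD$ is a Cauchy sequence for both
$p$ and $q$,
\begin{equation}\label{eq:concordant}
  p(g_k)\to0\quad\Longleftrightarrow\quad q(g_k)\to0 .
\end{equation}
This is the classical notion of compatible norms \cite[Chapter~I]{GS}. It says
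that a limit taken in both models is zero in one exactly when it is zero in
the other.

\subsection{Problem formulation}

Let $V_n\subset\cD$ and $h=c+g$ with $c\in\bbR$ and $g\in\cD\setminus V_n$.
Write $u$ and $\ut$ for the residuals of $g$ after orthogonal projection onto
$V_n$ with respect to $p$ and $q$, respectively. Each predictor is unbiased in
its own model, so $h-h_n=u$ and $h-\Hn=\ut-\ell(\ut)$. The four ratios
considered in \cite{KB} are therefore
\begin{equation}\label{eq:ratios}
\begin{aligned}
  R_1&:=\frac{\pE[(\Hn-h)^2]}{\pE[(h_n-h)^2]}
      =\frac{p(\ut)+\ell(\ut)^2}{p(u)},
  &\qquad
  R_2&:=\frac{\PE[(h_n-h)^2]}{\PE[(\Hn-h)^2]}
      =\frac{Q(u)}{q(\ut)},\\[1ex]
  R_3&:=\frac{\PE[(h_n-h)^2]}{\pE[(h_n-h)^2]}
      =\frac{Q(u)}{p(u)},
  &\qquad
  R_4&:=\frac{\pE[(\Hn-h)^2]}{\PE[(\Hn-h)^2]}
      =\frac{p(\ut)+\ell(\ut)^2}{q(\ut)}.
\end{aligned}
\end{equation}
If $\ell$ is $p$-bounded and $p,q$ are equivalent, the same formulas hold with
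$\cH^0$ in place of $\cD$. For $a\in(0,\infty)$, the assertions of interest
are
\begin{align}
  \lim_{n\to\infty}\,\sup_{h\in\cH_{-n}}R_1&=1, \tag{A1}\label{A1}\\
  \lim_{n\to\infty}\,\sup_{h\in\cH_{-n}}R_2&=1, \tag{A2}\label{A2}\\
  \lim_{n\to\infty}\,\sup_{h\in\cH_{-n}}|R_3-a|&=0, \tag{A3}\label{A3}\\
  \lim_{n\to\infty}\,\sup_{h\in\cH_{-n}}|R_4-a^{-1}|&=0. \tag{A4}\label{A4}
\end{align}

%====================================================================
\section{General results on compact metric spaces}\label{section:results}
%====================================================================

The following conditions are those of \cite[Assumption~3.3]{KB}.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=\Roman*.,topsep=2pt,itemsep=0pt]
\item The Cameron--Martin spaces $\cC^{1/2}(L_2)$ and $\CC^{1/2}(L_2)$
  coincide, and their norms $\|\cC^{-1/2}\cdot\|$ and $\|\CC^{-1/2}\cdot\|$
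  are equivalent.
\item $m-\mt\in\cC^{1/2}(L_2)$.
\item For some $a\in(0,\infty)$, the operator
  $T_a:=\cC^{-1/2}\CC\cC^{-1/2}-a\cI$ is (after continuous extension) compact
  on $L_2$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label={\normalfont(\roman*)},topsep=2pt,itemsep=0pt]
\item Under Assumption~\ref{ass}, assertions \eqref{A1}--\eqref{A4} hold for
  all admissible sequences, with the constant $a$ of condition III.
\item If \eqref{A1} holds for all admissible sequences, or if \eqref{A2} does,
  then Assumption~\ref{ass} is satisfied.
\item If \eqref{A3} holds for all admissible sequences, or if \eqref{A4} does,
  and the models are concordant, then Assumption~\ref{ass} is satisfied with
  the same $a$.
\end{enumerate}
In {\normalfont(ii)} and {\normalfont(iii)}, the assertion is needed only for
$V_n\subset\cD$ and with the supremum restricted to $h\in\bbR\oplus\cD$.
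\end{theorem}

By the last sentence, necessity does not depend on how $\MU$-moments are
assigned outside $\bbR\oplus\cD$. We obtain \cite[Theorem~3.8]{KB}, with the
existence of the objects in its statement made explicit.

\begin{corollary}\label{cor:KB}
Fix any one of \eqref{A1}--\eqref{A4}. Prediction under $\MU$ is well defined
and this assertion holds for all admissible sequences if and only if
Assumption~\ref{ass} is satisfied. The constant $a$ in \eqref{A3} and
\eqref{A4} is that of condition III.
\end{corollary}

Concordance follows from condition I (see Lemma~\ref{lem:dictionary}), so it
is the least that could be assumed in Theorem~\ref{thm:main}(iii). Without it,
that part is false.

\begin{example}\label{ex:rank-one}
Let $\cX=[0,1]$ with Lebesgue measure. Let $\cC_0$ have the kernel
$e^{-|x-x'|}$, whose Cameron--Martin space is the Sobolev space $H^1(0,1)$.
Take $f(x)=x^{1/4}$, and let $\cC_1$ have the kernel
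$e^{-|x-x'|}+f(x)f(x')$. The measures
\[
  \mu_0:=\normal(0,\cC_0),\qquad \mu_1:=\normal(f,\cC_1)
\]
satisfy the standing assumptions. Since $(f,v)^2\le(\cC_1v,v)$ for all $v$, we
have $f\in\cC_1^{1/2}(L_2)$ by \eqref{eq:duality} below, whereas
$f\notin H^1(0,1)$. Thus condition I fails for this pair.
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item If $\mu=\mu_1$ and $\MU=\mu_0$, then $q+\ell^2=p$. The $\MU$-moments
  extend continuously to all of $\cH$, and $R_3=1$ for every $V_n\subset\cH^0$
  and every $h\in\cH_{-n}$.
\item If $\mu=\mu_0$ and $\MU=\mu_1$, then $p+\ell^2=q$, so $R_4=1$
  identically on $\cD$. Here condition II fails as well.
\end{enumerate}
\end{example}

\begin{remark}
The corresponding step in \cite{KB} is the last paragraph of the proof of
Theorem~3.8. The identity (C.6) used there bounds a ratio of variances from
above, while Proposition~3.5(iv) of that paper also requires a lower bound.
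Applications that use only the sufficiency of Assumption~\ref{ass} are not
affected.
\end{remark}

%====================================================================
\section{Proofs of the results}\label{section:proofs}
%====================================================================

Besides elementary Hilbert space theory, we use only the Fredholm alternative:
if $K$ is compact, $a\neq0$ and $a\cI+K$ is injective, then $a\cI+K$ has a
bounded inverse \cite[Theorem~6.6]{brezis}. A bilinear form on $\cD$ is called
\emph{$p$-compact} if it equals $p(K\cdot,\cdot)$ for a compact operator $K$
on the completion of $(\cD,p)$.

By \emph{exchanging the models} we mean the substitution
\begin{equation}\label{eq:exchange}
  (p,q,\ell,a)\longmapsto(q,p,-\ell,a^{-1}).
\end{equation}
According to \eqref{eq:ratios}, it swaps $R_1$ with $R_2$ and $R_3$ with
$R_4$. We begin with two standard lemmas.

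\begin{lemma}\label{lem:dictionary}
Assumption~\ref{ass} holds with the constant $a$ if and only if
\begin{equation}\label{star}\tag{$\star$}
  p\text{ and }q\text{ are equivalent,}\qquad
  \ell\text{ is $p$-bounded,}\qquad
  q-ap\text{ is $p$-compact.}
\end{equation}
Moreover, \eqref{star} is invariant under exchanging the models.
\end{lemma}

\begin{proof}
The map $z_v\mapsto\cC^{1/2}v$ is isometric for $p$ and has dense range, so it
extends to a unitary operator $U\colon\cH^0\to L_2$. By the Riesz
representation theorem, for $f,v\in L_2$,
\begin{equation}\label{eq:duality}
  \|\cC^{-1/2}f\|=\sup_{p(z_w)\le1}(f,w),
  \qquad
  p(z_v)^{1/2}=\sup_{\|\cC^{-1/2}g\|\le1}(g,v),
\end{equation}
where $\|\cC^{-1/2}f\|:=\infty$ if $f\notin\cC^{1/2}(L_2)$. The same holds for
$\CC$ and $q$. Hence I is equivalent to the first property in \eqref{star},
and II to the second. Given the first, $q=p(S\cdot,\cdot)$ for a bounded,
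invertible operator $S$ on $\cH^0$. Then \eqref{eq:forms} gives
$\CC=\cC^{1/2}USU^{-1}\cC^{1/2}$, that is, $T_a=U(S-a\cI)U^{-1}$. So III is
equivalent to the third property.

For the invariance, note that $p$-compact forms are $q$-compact, because
$p(K\cdot,\cdot)=q(S^{-1}K\cdot,\cdot)$, and that
$p-a^{-1}q=-a^{-1}(q-ap)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $V_n$ be finite-dimensional subspaces of a Hilbert space $H$ such that
$\operatorname{dist}(g,V_n)\to0$ for all $g\in H$. A bounded self-adjoint
operator $K$ on $H$ is compact if and only if
\[
  \sup\{|(Ku,u)_H|:u\perp V_n,\ \|u\|_H=1\}\to0 .
\]
\end{lemma}

\begin{proof}
The supremum is the norm of $\Pi_nK\Pi_n$, where $\Pi_n$ is the orthogonal
projection onto $V_n^\perp$. If it tends to zero, $K$ is the norm limit of the
finite-rank operators $K-\Pi_nK\Pi_n$. Conversely, the contractions $\Pi_n$
tend to zero pointwise, hence uniformly on compact sets. So $\Pi_nK\to0$ in
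norm if $K$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{star}, the form $Q-ap=(q-ap)+\ell^2$ is $p$-compact. Since
$R_3-a=(Q-ap)(u)/p(u)$ and $u$ is $p$-orthogonal to $V_n$,
Lemma~\ref{lem:compact} gives \eqref{A3}. As $p$ and $q$ are equivalent, the
spaces $V_n$ approximate $\cH^0$ with respect to $q$ as well, and exchanging
the models gives \eqref{A4}. Finally, $R_1,R_2\ge1$ and $R_1R_2=R_3R_4$, which
yields \eqref{A1} and \eqref{A2}.
\end{proof}

The next lemma is the main step towards necessity. It is purely algebraic.

\begin{lemma}\label{lem:rhombus}
Let $F\subset\cD$ be a finite-dimensional subspace and $r\in[1,\infty)$.
Suppose that $R_2\le r$ for every observation space $V$ with
$F\subset V\subset\cD$ and $\dim V=\dim F+1$, and every target in
$\cD\setminus V$. If $\xi,\eta\in\cD$ are $p$-orthogonal to $F$ and
$p(\xi)=p(\eta)=1$, then
\[
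  |Q(\xi)-Q(\eta)|\le\sqrt{1-1/r}\,\bigl(Q(\xi)+Q(\eta)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\xi\ne\pm\eta$. The diagonals $g:=\xi+\eta$ and
$w:=\xi-\eta$ are then nonzero, and $p$-orthogonal to each other and to $F$.
Predict $g$ from $V:=F\oplus\bbR w$. Then $u=g$, so
\[
  \frac{Q(g)}{r}\le q(\ut)\le\min_{t\in\bbR}q(g-tw)
  \le\min_{t\in\bbR}Q(g-tw)=Q(g)-\frac{Q(g,w)^2}{Q(w)} .
\]
Thus $Q(g,w)^2\le(1-1/r)\,Q(g)Q(w)$. It remains to observe that
\[
  Q(g,w)=Q(\xi)-Q(\eta),\qquad
  \sqrt{Q(g)Q(w)}\le\tfrac12\bigl(Q(g)+Q(w)\bigr)=Q(\xi)+Q(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Choose an orthonormal basis $\{e_j\}_{j\in\bbN}$ of $L_2$, and set
$F_0:=\{0\}$ and $F_n:=\operatorname{span}\{z_{e_1},\dots,z_{e_n}\}$. Since
$\cC$ and $\CC$ are bounded, $\bigcup_nF_n$ is dense in $\cD$ for both $p$ and
$q$. Hence every sequence with
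\begin{equation}\label{eq:test}
  F_{n-1}\subset V_n\subset\cD,\qquad\dim V_n=n,
\end{equation}
is admissible. We use the hypothesis only for these sequences and for targets
in $\cD$. Exchanging the models does not affect this family, concordance, or
the desired conclusion \eqref{star}. It therefore suffices to treat \eqref{A2}
and \eqref{A3}. Let $H$ be the completion of $(\cD,p)$, and let
$\alpha_n$ and $\beta_n$ be the infimum and the supremum of $Q$ on
\[
  \Sigma_n:=\{\xi\in\cD:\ p(\xi)=1,\ \xi\text{ is $p$-orthogonal to }F_n\}.
\]
These sets are nonempty and decreasing. So $\alpha_n$ is finite and
nondecreasing, and $\beta_n\in(0,\infty]$ is nonincreasing.

\medskip\noindent
\textbf{Step 1:} \emph{$\alpha_n$ and $\beta_n$ have a common limit
$a\in(0,\infty)$.}
In the case of \eqref{A3}, this is the hypothesis for $V_n=F_n$, with the
given $a$. In the case of \eqref{A2}, let $r_n\in[1,\infty]$ be the supremum of
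$R_2$ over all $V$ with $F_n\subset V\subset\cD$ and $\dim V=n+1$, and all
targets in $\cD\setminus V$. Then $r_n\to1$. Otherwise $r_n>1+\varepsilon$ for
some $\varepsilon>0$ and infinitely many $n$, and choosing $V_{n+1}$ to
witness this for each such $n$ gives a sequence \eqref{eq:test} that violates
\eqref{A2}. For large $n$, Lemma~\ref{lem:rhombus} yields
\[
  (1-\delta_n)\beta_n\le(1+\delta_n)\alpha_n,
  \qquad \delta_n:=\sqrt{1-1/r_n}\to0 .
\]
Hence $0<\alpha_n\le\beta_n<\infty$ eventually, and $\beta_n/\alpha_n\to1$.
The claim follows by monotonicity.

\medskip\noindent
\textbf{Step 2:} \emph{$q$ and $\ell$ are $p$-bounded, and $q-ap$ is
$p$-compact.}
Fix $N$ such that $0<\alpha_N\le\beta_N<\infty$ and, in the case of
\eqref{A2}, $r_{N-1}<\infty$. Let $P$ be the orthogonal projection of $H$ onto
$F_N$. As $F_N\subset\cD$ is finite-dimensional, there is a constant $c$ with
\[
  Q(g)\le2Q(Pg)+2\beta_N\,p(g-Pg)\le c\,p(g),\qquad g\in\cD .
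\]
So $q$ and $\ell$ extend continuously to $H$. The set $\Sigma_n$ is dense in
the unit sphere of $F_n^\perp\subset H$, because the projection onto
$F_n^\perp$ maps $\cD$ into itself. On this sphere, therefore,
$|Q-ap|\le\max\{|\alpha_n-a|,|\beta_n-a|\}\to0$. By Lemma~\ref{lem:compact},
$Q-ap$ is $p$-compact, and so is $q-ap=(Q-ap)-\ell^2$.

\medskip\noindent
\textbf{Step 3:} \emph{$p$ and $q$ are equivalent.}
By Step~2, $q=p(S\cdot,\cdot)$ with $S\ge0$ and $S-a\cI$ compact. If $S$ is
injective, it has a bounded inverse by the Fredholm alternative, and the claim
follows. So let $g\in H$ satisfy $Sg=0$, and thus $q(g)=0$.

In the case of \eqref{A3}, take $g_k\in\cD$ with $g_k\to g$ in $H$. This is a
Cauchy sequence for $p$ and for $q$, and $q(g_k)\to0$. Concordance gives
$g=0$.

In the case of \eqref{A2}, we use the bound $R_2\le r_{N-1}$ for $V=F_N$.
Projection does not increase the $q$-norm, so
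\[
  \alpha_N\,p(g'-Pg')\le Q(g'-Pg')\le r_{N-1}\,q(g'),\qquad g'\in\cD .
\]
By continuity this also holds for $g'=g$. Hence $g=Pg\in\cD$, and $g=0$
because $q$ is an inner product on $\cD$.

This proves \eqref{star}, and Lemma~\ref{lem:dictionary} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KB}]
Under Assumption~\ref{ass}, prediction under $\MU$ is well defined by
\eqref{star}, and Theorem~\ref{thm:main}(i) applies. For the converse, it is
enough to show that well-defined prediction implies concordance. Let
$g\in\cH^0\setminus\{0\}$. Completing $g$ to an orthogonal basis gives an
admissible sequence with $V_1=\bbR g$. If $q(g)$ were zero, we could add
$g-\ell(g)$ to $\widetilde h_1$ without changing its presumed error, contrary
to uniqueness. So $p$ and $q$ are both continuous and definite on $\cH^0$.
Applying this to the limit of a Cauchy sequence gives \eqref{eq:concordant}.
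\end{proof}

%====================================================================
\section{Discussion}\label{section:discussion}
%====================================================================

The variances of the prediction errors are obtained from their second moments
in \eqref{eq:ratios} by deleting $\ell$. The case $\mt=m$ of our results is
therefore the variance version \cite[Theorem~3.6]{KB}, in which condition II
is absent. Here too the proviso is needed for \eqref{A3}. If both means in
Example~\ref{ex:rank-one}(a) are set to zero, then $q-p$ is $p$-bounded and of
rank one, so \eqref{A3} holds with $a=1$ by Lemma~\ref{lem:compact}, although
condition I fails.

The index space entered only through the density of $\cD$ in $\cH^0$. The
remaining arguments concern two inner products and a linear functional on a
vector space. They apply unchanged to Gaussian measures with injective
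covariance operators on any infinite-dimensional separable Hilbert space, with
$\cH^0$ defined as the closure of~$\cD$. In this form the theorem is
reminiscent of a result of Arendt, Chalendar and Eymard~\cite{ACE}, by which
all Galerkin approximations of a well-posed problem converge exactly when the
form is coercive up to a compact perturbation.

\end{document}
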